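\documentclass[reqno,10pt]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{lemm}{Lemma}[section]
\newtheorem{theo}[lemm]{Theorem}
\newtheorem{propo}[lemm]{Proposition}
\newtheorem{rema}[lemm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\be}{\mathbf{e}_1}
\newcommand{\bomega}{\boldsymbol{\omega}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[A short proof for the collision of ZK solitary waves]{A short proof of the collision dynamics of two nearly equal solitary waves for the Zakharov-Kuznetsov equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pilod and Valet described the collision of two solitary waves with nearly equal speeds for the Zakharov-Kuznetsov equation in dimensions $2$ and $3$. We give a short proof of their theorem. It also improves the $H^1$ bound on the remainder from $\mu_0^{3/2}$ to $\mu_0^2$, up to a logarithmic factor, where $2\mu_0$ is the difference of the speeds.

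No approximate solution is constructed: the solution is compared with the plain sum of two modulated solitary waves. Localized conservation laws give Newton's law for the distance between the waves in integrated form, and the global conservation laws bound the remainder by the error in this law. One application of Gronwall's lemma on the whole time axis then closes the estimates.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Zakharov-Kuznetsov equation}
Let $d=2$ or $3$ and write $\bx=(x,\by)\in\R\times\R^{d-1}$. The Zakharov-Kuznetsov (ZK) equation $\partial_tu+\partial_x(\Delta u+u^2)=0$ models ion-acoustic waves in a magnetized plasma \cite{ZK}. We write it in the frame moving at speed $1$:
\begin{equation}\label{ZK}
\partial_tv+\partial_x\left(\Delta v-v+v^2\right)=0 .
\end{equation}
The Cauchy problem is globally well-posed in $H^k(\R^d)$ for every integer $k\ge1$; see \cite{Fam} for $d=2$ and \cite{MP,HK} for $d=3$. The flow conserves the mass and the action,
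\[
M(v)=\frac12\int v^2,\qquad S(v)=\int\Big(\frac12|\nabla v|^2+\frac12v^2-\frac13v^3\Big).
\]

\subsection{Solitary waves}
Let $Q$ be the positive radial $H^1$ solution of $-\Delta Q+Q-Q^2=0$. For $c>0$, set $Q_c(\bx)=cQ(\sqrt c\,\bx)$. Then $Q_{1+\nu}(x-\nu t,\by)$ solves \eqref{ZK}. We put $\Lambda Q_c=\partial_cQ_c$ and
\[
a=\langle\Lambda Q,Q\rangle=\tfrac{4-d}4\|Q\|_{L^2}^2>0 .
\]
The following facts are classical \cite{GNN,Kwong,Wei}.

\begin{propo}\label{propo:Q}
The function $Q$ is smooth, $|\partial^\alpha Q(\bx)|\le C_\alpha e^{-|\bx|}$ for all $\alpha$, and $|\bx|^{\frac{d-1}2}e^{|\bx|}Q(\bx)$ has a positive limit at infinity. There is $c>0$ such that $\langle(-\Delta+1-2Q)g,g\rangle\ge c\|g\|_{H^1}^2$ for all $g\in H^1$ which are $L^2$-orthogonal to $Q$ and $\nabla Q$.
\end{propo}

We quote two results on well separated waves, transcribed to the moving frame. The first one defines the solution under study. We have reversed time in it by the symmetry $(t,\bx)\mapsto(-t,-\bx)$.

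\begin{theo}[{\cite[Theorem 1]{Val}}]\label{theo:Valet}
Given two solitary waves with distinct speeds, there is a unique solution of \eqref{ZK} whose difference with their sum tends to $0$ in $H^1$ as $t\to-\infty$. This difference decays exponentially in every $H^k$.
\end{theo}

\begin{theo}[{\cite[Theorem 1.1]{PVstab}}]\label{theo:AS}
There exist $k_0,K_0,C>0$ with the following property. Let $\frac12<c_2<c_1<\frac32$ with $c_1-c_2<\frac12$, let $0<\alpha<k_0(c_1-c_2)$ and $r>K_0|\ln(c_1-c_2)|$. Assume that a solution $v$ of \eqref{ZK} satisfies, at some time $T$,
\[
\Big\|v(T)-\sum_{j=1}^2Q_{c_j}(\cdot-\bz_j^0)\Big\|_{H^1}<\alpha,\qquad(\bz_1^0-\bz_2^0)\cdot\be>r .
\]
Then there are $C^1$ functions $\tilde\bz_j,\tilde\mu_j$ on $[T,+\infty)$ such that $\tilde\eta=v-\sum_jQ_{1+\tilde\mu_j}(\cdot-\tilde\bz_j)$ satisfies
\[
\|\tilde\eta(t)\|_{H^1}+\sum_{j=1}^2|1+\tilde\mu_j(t)-c_j|\le C(\alpha+e^{-r/64}),\qquad(\tilde\bz_1(t)-\tilde\bz_2(t))\cdot\be\ge\frac r2 .
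\]
As $t\to+\infty$, the functions $\tilde\mu_j$ converge and $\|\tilde\eta(t)\|_{H^1(x>-\frac{99}{100}t)}\to0$.
\end{theo}

\subsection{Collision of nearly equal solitary waves}
When two solitons of the KdV equation have close speeds, they exchange their sizes while staying far apart. LeVeque \cite{LeV} derived this from the explicit formulas, and Mizumachi \cite{Miz} established the repulsion in a non-integrable case. For the quartic gKdV equation, Martel and Merle \cite{MM} described the whole collision in $H^1$ and proved that it is inelastic.

Pilod and Valet \cite{PV} carried the description over to ZK, and theirs is the only proof we know of. It rests on a refined approximate solution, two modified energy functionals, a refined estimate on the transverse translations, a bootstrap argument on several time intervals, and a comparison of perturbed Hamiltonian flows.

Closer in spirit to the present paper is the work of Jendrej \cite{Jen} on two gKdV solitons with the same limiting speed. He uses no refined ansatz, corrects the positions and momenta, and bounds the remainder by the conservation laws. His argument applies to linearly unstable solitons, whereas the waves considered here are stable.

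\subsection{Statement of the result}
We keep the normalization of \cite{PV}. For small $\mu_0>0$, let $Z$ be the even solution of
\begin{equation}\label{eq:Z}
\ddot Z=\frac2a\int Q(x+Z,\by)\,\partial_x(Q^2)(x,\by)\,d\bx,\qquad\lim_{t\to-\infty}(Z,\dot Z)=(+\infty,-2\mu_0).
\end{equation}
Set $Z_0=Z(0)$ and $l=\lim_{t\to-\infty}(Z(t)+2\mu_0t)$. These objects are well defined and $Z_0\sim|\ln\mu_0|$, see Lemma \ref{lemm:Z}. Given $\bomega_0\in\R^{d-1}$, let $v$ be the solution of \eqref{ZK} such that
\begin{equation}\label{def:v}
\lim_{t\to-\infty}\big\|v(t)-Q_{1-\mu_0}(\cdot-\bz^-(t))-Q_{1+\mu_0}(\cdot+\bz^-(t))\big\|_{H^1}=0,\qquad\bz^-(t)=\tfrac12(l-2\mu_0t,\bomega_0).
\end{equation}

\begin{theo}\label{maintheo}
Let $d=2$ or $3$. There are $C,\nu^\star>0$ such that, if $0<\mu_0<\nu^\star$ and $|\bomega_0|<\mu_0$, then there exist $C^1$ functions $\bz_j=(z_j,\bomega_j)$ and $\mu_j$ on $\R$, $j=1,2$, for which $\eta=v-\sum_jQ_{1+\mu_j}(\cdot-\bz_j)$ satisfies, at all times,
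\begin{gather}
\|\eta\|_{H^1}+\sum_{j=1}^2\Big(|\dot z_j-\mu_j|+|\dot\bomega_j|+\Big|\mu_j+\frac{(-1)^j}2\dot Z\Big|\Big)\le CZ_0^8\mu_0^2,\label{main.1}\\
z_1-z_2\ge\tfrac12Z_0.\label{main.2}
\end{gather}
The limits $\mu_j^+=\lim_{t\to+\infty}\mu_j(t)$ exist, and
\begin{gather}
\lim_{t\to+\infty}\|\eta(t)\|_{H^1(x>-\frac{99}{100}t)}=0,\label{main.3}\\
0\le\mu_1^+-\mu_0\le CZ_0^{16}\mu_0^3,\qquad0\le-\mu_2^+-\mu_0\le CZ_0^{16}\mu_0^3.\label{main.4}
\end{gather}
\end{theo}

\begin{rema}
The main theorem of \cite{PV} is the same statement with the larger bounds $C\mu_0^{3/2}$ in \eqref{main.1} and $C\mu_0^2$ in \eqref{main.4}. Up to logarithms, \eqref{main.1} matches the one-dimensional bound of \cite{MM}. We have not optimized the powers of $Z_0$. The second theorem of \cite{PV}, on perturbations of $v$, is not discussed here.
\end{rema}

\begin{rema}
No result of \cite{PV} is used. The proof of \eqref{main.1}--\eqref{main.2} relies only on well-posedness, Proposition \ref{propo:Q} and Theorem \ref{theo:Valet}. Theorem \ref{theo:AS}, which is also an external input in \cite{PV}, is applied long after the collision and only gives the existence of $\mu_j^+$ and \eqref{main.3}. Its proof uses the Liouville theorems of \cite{CMPS,FHRY}, in which a spectral condition is checked numerically.
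\end{rema}

\subsection{Strategy of the proof}
Let $z=z_1-z_2$, $\mu=\mu_1-\mu_2$ and $N=\|\eta\|_{H^1}$. We want to show that $(z,\mu)$ follows $(Z,\dot Z)$ during the collision, which lasts a time of order $\mu_0^{-1}$.

\smallskip\noindent\emph{Step 1: the velocity.}
Modulation theory bounds $\dot z-\mu$ only by $N$, which is not enough. We add to $z$ one linear functional of $\eta$, and this gains a small factor. The test function is an antiderivative of $\Lambda Q$, a device which goes back to \cite{BSS} and is used in \cite{MM,Jen}. A related plateau is part of the approximate solution of \cite{PV}.

\smallskip\noindent\emph{Step 2: the remainder.}
Conservation of $S$ bounds $N^2$ by $\mu_0|\mu-\dot Z|$, plus a term measuring the error on the positions.

\smallskip\noindent\emph{Step 3: Newton's law.}
This is the main point. The direct estimate of $\dot\mu-\ddot Z$ contains $N^2$, and integrating it loses a factor $\mu_0^{-1}$. Instead we consider the differences $p$ and $q$ between the masses, respectively the actions, on the two sides of the midpoint. Then $\dot p$ is the force between the waves, up to a flux $\cN$ of $\eta$ through the midpoint, while $-\dot q$ dominates $\cN$. Since $c\mapsto S(Q_c)$ is critical at $c=1$, the waves store almost no action, so $q$ varies essentially by $O(N^2)$. Hence the \emph{time integral} of $\cN$ is $O(N^2)$, and Newton's law holds in integrated form with this error, whatever the sign of $\mu$.

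The monotonicity of localized mass and energy is due to \cite{MMT,Mar}, see \cite{CMPS} for ZK. Quadratic corrections like those in $p$ and $q$ appear in \cite{MM,Jen}.

\smallskip\noindent\emph{Step 4: conclusion.}
In the time variable $\mu_0t$, these estimates form a system with integrable kernels and constants independent of $\mu_0$. Gronwall's lemma applies on all of $\R$. The transverse positions are simply unknowns of this system and need no refined estimate.

\medskip
Section \ref{sec:decomp} sets up the decomposition, Section \ref{sec:est} contains Steps 1 to 3, and Section \ref{sec:proof} concludes. Three routine lemmas are proved in the appendices.

\subsection*{Notations}
We write $\langle\cdot,\cdot\rangle$ for the $L^2$ scalar product and $\be$ for the first basis vector. The constants in $\lesssim$, $\sim$ and $O(\cdot)$ depend only on $d$, and $\mu_0$ is always small enough. We set $\sigma_1=1$, $\sigma_2=-1$, and $k=3-j$ is the index other than $j$. For $\Gamma=(\bz_1,\bz_2,\mu_1,\mu_2)$, we let
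\begin{gather*}
R_j=Q_{1+\mu_j}(\cdot-\bz_j),\qquad\Lambda R_j=\partial_{\mu_j}R_j,\qquad R=R(\Gamma)=R_1+R_2,\qquad I=2R_1R_2,\\
\bz=\bz_1-\bz_2,\qquad z=z_1-z_2,\qquad\mu=\mu_1-\mu_2,\qquad\bar\mu=\mu_1+\mu_2 .
\end{gather*}
The mass and the action of one wave are $m(\nu)=M(Q_{1+\nu})=(1+\nu)^{2-\frac d2}M(Q)$ and $s(\nu)=S(Q_{1+\nu})$. The equation $-\Delta Q_{1+\nu}+Q_{1+\nu}-Q_{1+\nu}^2=-\nu Q_{1+\nu}$ gives
\begin{equation}\label{ms}
m'(0)=a,\qquad s'(\nu)=-\nu\,m'(\nu).
\end{equation}

\section{Decomposition of the solution}\label{sec:decomp}

\subsection{The function \texorpdfstring{$Z$}{Z}}
Let $G(r)=\int Q(\bx+r\be)Q^2(\bx)\,d\bx$, so that \eqref{eq:Z} reads $a\ddot Z=-2G'(Z)$. The next lemma is proved in Appendix \ref{app:Z}.

\begin{lemm}\label{lemm:Z}
For large $r$,
\begin{equation}\label{est:G}
G(r)\sim r^{-\frac{d-1}2}e^{-r},\qquad\tfrac12G(r)\le-G'(r)\le2G(r),\qquad|G''(r)|\le2G(r).
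\end{equation}
Problem \eqref{eq:Z} has a unique even solution, the limit $l$ exists, $\dot Z$ has the sign of $t$, and
\begin{gather}
\tfrac a4\dot Z^2+G(Z)=a\mu_0^2,\qquad e^{-Z_0}\sim Z_0^{\frac{d-1}2}\mu_0^2,\label{Z.1}\\
Z=Z_0+2\mu_0|t|+O(1),\qquad0\le2\mu_0-|\dot Z|\lesssim\mu_0e^{-\mu_0|t|}.\label{Z.2}
\end{gather}
\end{lemm}

\subsection{Modulation and bootstrap setting}
For $g\in H^1$, let $\Phi(g,\Gamma)\in\R^{2d+2}$ be the vector of scalar products of $g-R(\Gamma)$ with $R_j$ and $\nabla R_j$, $j=1,2$. We use the standard modulation lemma, proved in Appendix \ref{app:standard}.

\begin{lemm}\label{lemm:mod}
There is $\delta>0$ such that, if $|\mu_j^0|\le\delta$, $z^0\ge\delta^{-1}$ and $\|g-R(\Gamma^0)\|_{H^1}\le\delta^2$, then $\Phi(g,\cdot)$ has a unique zero $\Gamma$ with $|\Gamma-\Gamma^0|\le\delta$. It depends smoothly on $g$, and $|\Gamma-\Gamma^0|\lesssim|\Phi(g,\Gamma^0)|$.
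\end{lemm}

By Theorem \ref{theo:Valet} and well-posedness, $v\in C^1(\R:H^n)$ for all $n$, which justifies the computations below. For $t$ near $-\infty$, Lemma \ref{lemm:mod} gives a $C^1$ function $\Gamma(t)$ such that $\eta=v-R$ satisfies
\begin{equation}\label{ortho}
\langle\eta,R_j\rangle=0,\qquad\langle\eta,\nabla R_j\rangle=0,\qquad j=1,2 .
\end{equation}
With $N=\|\eta\|_{H^1}$, we also have
\begin{equation}\label{-infty}
|t|N\to0,\qquad\mu_j\to-\sigma_j\mu_0,\qquad\bomega_j\to\tfrac12\sigma_j\bomega_0,\qquad z-Z\to0\qquad\text{as }t\to-\infty .
\end{equation}
Let $T^\star\in(-\infty,+\infty]$ be the supremum of the times up to which $\Gamma$ extends as a $C^1$ function satisfying \eqref{ortho} and
\begin{equation}\label{boot}
N\le\mu_0,\qquad|\mu_1|,|\mu_2|\le2\mu_0,\qquad|z-Z|\le1+\mu_0|t| .
\end{equation}
Until $T^\star=+\infty$ is proved, we work on $(-\infty,T^\star)$. There, by \eqref{Z.2},
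\begin{equation}\label{est:z}
Z_0+\mu_0|t|-C\le z,\,Z\le Z_0+3\mu_0|t|+C .
\end{equation}
We introduce
\[
A=Z_0^8\mu_0^2,\qquad\rho(t)=e^{-\mu_0|t|/4},\qquad\eps(t)=A\rho(t),
\]
and note that $\mu_0^2\le A\le\mu_0$. We also set
\[
L=-\Delta+1-2R,\qquad w=L\eta-\eta^2,\qquad\cH=\tfrac12|\nabla\eta|^2+\tfrac12\eta^2-R\eta^2-\tfrac13\eta^3 .
\]
By Sobolev's inequality, $\|w\|_{H^{-1}}\lesssim N$. The two waves are separated by the weight
\[
\phi=\tanh\Big(\frac{x-\bar x}4\Big),\qquad\bar x=\frac{z_1+z_2}2 .
\]
Its $x$-derivatives satisfy $\phi'>0$, $|\phi''|\le\frac12\phi'$ and $|\phi'''|\le\frac14\phi'$.

\subsection{Interaction estimates}
The following lemma is also proved in Appendix \ref{app:standard}.

\begin{lemm}\label{lemm:basic}
Let $g_j$ be any of the functions $\partial_\bx^\alpha\partial_{\mu_j}^nR_j$, with $|\alpha|\le3$ and $n\le2$. Then
\begin{gather}
\|g_1g_2\|_{L^1\cap L^\infty}\lesssim\eps,\label{est:prod}\\
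\|(\phi-\sigma_j)g_j\|_{L^2\cap L^\infty}+\|\phi'g_j\|_{L^2\cap L^\infty}\lesssim\rho,\label{est:phi}\\
\int\cH\sim N^2.\label{coer}
\end{gather}
Estimate \eqref{est:prod} holds for arbitrary values of $\mu_1,\mu_2\in[-2\mu_0,2\mu_0]$ and of $\bomega_1,\bomega_2$.
\end{lemm}

We define the interaction potentials and forces
\[
K_j=\langle R_j^2,R_k\rangle,\qquad F_j=\sigma_j\langle I,\partial_xR_j\rangle,\qquad F=-G'(|\bz|)\frac z{|\bz|}.
\]

\begin{lemm}\label{lemm:sym}
We have $|F_j|\lesssim\eps$ and
\begin{gather}
|F_1-F_2|+|\langle I,\Lambda R_1-\Lambda R_2\rangle|\lesssim\mu_0\eps,\label{sym.1}\\
|K_1+K_2-2G(|\bz|)|+|F_1+F_2-2F|\lesssim(|\bar\mu|+\mu_0^2)\eps.\label{sym.2}
\end{gather}
\end{lemm}

\begin{proof}
Let $K(\nu,\nu',\bz)=\int Q_{1+\nu}^2(\bx)\,Q_{1+\nu'}(\bx+\bz)\,d\bx$. It is radial in $\bz$, so $K_j=K(\mu_j,\mu_k,\bz)$ and $K(0,0,\bz)=G(|\bz|)$. Moreover
\[
F_j=-\partial_zK(\mu_j,\mu_k,\bz),\qquad F=-\partial_zK(0,0,\bz),\qquad\langle I,\Lambda R_j\rangle=\partial_\nu K(\mu_j,\mu_k,\bz).
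\]
By \eqref{est:prod}, the derivatives of $K$ and $\partial_zK$ in $(\nu,\nu')$ up to order two are $O(\eps)$. Now expand at $(\nu,\nu')=(0,0)$. In the differences \eqref{sym.1} the constant terms cancel. In the sums \eqref{sym.2} the linear terms are multiples of $\mu_1+\mu_2$.
\end{proof}

\subsection{Time derivatives of the parameters}
Set $f_j=(\dot\bz_j-\mu_j\be)\cdot\nabla R_j-\dot\mu_j\Lambda R_j$. From \eqref{ZK} and the equation of $R_j$,
\begin{equation}\label{eq:eta}
\partial_tR_j=-\mu_j\partial_xR_j-f_j,\qquad\partial_t\eta=\partial_x(w-I)+f_1+f_2 .
\end{equation}
Differentiating the equation of $R_j$ in $\bx$ and in $\mu_j$ gives
\begin{equation}\label{eq:L}
L\nabla R_j=-(\mu_j+2R_k)\nabla R_j,\qquad L\Lambda R_j=-R_j-(\mu_j+2R_k)\Lambda R_j .
\end{equation}

\begin{lemm}\label{lemm:param}
Let $b_j=\langle\eta^2,\partial_xR_j\rangle-\langle\eta,f_j\rangle$. Then
\begin{gather}
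\sum_{j=1}^2\big(|\dot\bz_j-\mu_j\be|+|\dot\mu_j|\big)\lesssim N+\eps,\label{param.1}\\
\frac d{dt}m(\mu_j)=\sigma_jF_j+b_j+O\big(\eps(N+\eps)\big),\label{param.2}\\
|\dot{\bar\mu}|\lesssim\mu_0(N+\eps).\label{param.3}
\end{gather}
In particular, $|\dot z_j|\lesssim\mu_0$.
\end{lemm}

\begin{proof}
Call $\mathcal M$ the left-hand side of \eqref{param.1}. Differentiating \eqref{ortho} and using \eqref{eq:eta} and \eqref{est:prod}, we obtain
\[
|\langle f_j,R_j\rangle|+|\langle f_j,\nabla R_j\rangle|\lesssim(N+\eps)(1+\mathcal M).
\]
By parity, $\langle f_j,R_j\rangle=-m'(\mu_j)\dot\mu_j$ and $\langle f_j,\nabla R_j\rangle=\|\partial_xR_j\|_{L^2}^2(\dot\bz_j-\mu_j\be)$. This gives \eqref{param.1}.

Written in full, the derivative of $\langle\eta,R_j\rangle=0$ is
\[
\frac d{dt}m(\mu_j)=\langle I,\partial_xR_j\rangle+b_j-\langle\eta,L\partial_xR_j\rangle+\langle f_k,R_j\rangle .
\]
The last two terms are $O(\eps(N+\eps))$ by \eqref{eq:L}, \eqref{ortho} and \eqref{est:prod}, which proves \eqref{param.2}. For \eqref{param.3}, sum over $j$ and use \eqref{sym.1}, $m'(\mu_j)=a+O(\mu_0)$ and $|b_j|\lesssim N(N+\eps)$.
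\end{proof}

\section{Estimates in the bootstrap setting}\label{sec:est}

\subsection{The corrected distance}
Define
\[
P(t,\bx)=-\int_{z_2}^{z_1}\Lambda Q(\bx-r\be)\,dr,\qquad\zeta=z+\frac1a\langle\eta,P\rangle,\qquad\lambda=\mu_0+|\bomega_1|+|\bomega_2| .
\]

\begin{propo}\label{propo:zeta}
We have $|\zeta-z|\lesssim zN$ and $|\dot\zeta-\mu|\lesssim\lambda(N+\eps)$.
\end{propo}

\begin{proof}
Clearly $\|P\|_{L^\infty}\lesssim1$ and $\|P\|_{L^2}\lesssim z$, which gives the first bound. Let $\tilde R_j=Q(\cdot-z_j\be)$ and $\Lambda\tilde R_j=\Lambda Q(\cdot-z_j\be)$. By the mean value theorem, they differ from $R_j$ and $\Lambda R_j$ by $O(\lambda)$ in $W^{1,1}\cap H^1$. Since $\partial_xP=\Lambda\tilde R_1-\Lambda\tilde R_2$, equation \eqref{eq:eta} gives
\[
\frac d{dt}\langle\eta,P\rangle=\langle\eta,\partial_tP\rangle-\langle w-I,\Lambda\tilde R_1-\Lambda\tilde R_2\rangle+\langle f_1+f_2,P\rangle .
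\]

The first term is $O(\mu_0N)$, because $\partial_tP=-\dot z_1\Lambda\tilde R_1+\dot z_2\Lambda\tilde R_2$.

In the second term, replacing $\Lambda\tilde R_j$ by $\Lambda R_j$ costs $O(\lambda(N+\eps))$. Then $\langle w,\Lambda R_j\rangle=O(\mu_0N)$ by \eqref{eq:L} and \eqref{ortho}, and the contribution of $I$ is $O(\mu_0\eps)$ by \eqref{sym.1}.

In the third term, replacing $R_j,\Lambda R_j$ by $\tilde R_j,\Lambda\tilde R_j$ in $f_j$ costs $O(\lambda(N+\eps))$, by \eqref{param.1} and the $L^\infty$ bound on $P$. The function $P$ is even in $\by$ and in $x-\bar x$. Hence
\[
\langle\nabla_\by\tilde R_j,P\rangle=0,\qquad\langle\Lambda\tilde R_1,P\rangle=\langle\Lambda\tilde R_2,P\rangle=O(1).
\]
Also $\langle\partial_x\tilde R_j,P\rangle=-\langle\tilde R_j,\partial_xP\rangle=-\sigma_ja+O(\eps)$. The third term is therefore
\[
-a(\dot z-\mu)+O\big(|\dot{\bar\mu}|+\lambda(N+\eps)\big),
\]
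and we conclude with \eqref{param.3}.
\end{proof}

We measure the deviation from the expected dynamics by
\[
U=\mu-\dot Z,\qquad D=N^2+\mu_0|U|,\qquad W=A^2+\mu_0^2\big(|\zeta-Z|+|\bomega_1|^2+|\bomega_2|^2\big).
\]
By \eqref{est:G}, \eqref{Z.1} and \eqref{est:z}, we have $G+|G'|+|G''|\lesssim\mu_0^2\rho^2$ on $[\min(z,Z),+\infty)$. Moreover $0\le|\bz|-z\le|\bomega_1-\bomega_2|^2$ and $\mu_0^2\rho\,|z-\zeta|\lesssim\mu_0^2\rho zN\lesssim AN$. The mean value theorem then yields
\begin{equation}\label{est:GZ}
|G(|\bz|)-G(Z)|+|F+G'(Z)|\lesssim\rho\,(W+AN).
\end{equation}

\subsection{Consequences of the conservation laws}

\begin{propo}\label{propo:cons}
We have $|\bar\mu|\lesssim D+\eps\lesssim A$ and $N^2\lesssim\mu_0|U|+\rho W$.
\end{propo}

\begin{proof}
For a function $h$, set $\Sigma_h=h(\mu_1)+h(\mu_2)-h(\mu_0)-h(-\mu_0)$. We expand $M(R+\eta)$ and $S(R+\eta)$ and compare with their values at $t=-\infty$. We use \eqref{ortho} and the identities
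\[
-\Delta R+R-R^2=-\mu_1R_1-\mu_2R_2-I,\qquad\langle(-\Delta+1)R_1,R_2\rangle=K_j-\mu_j\langle R_1,R_2\rangle\quad(j=1,2).
\]
The result is
\begin{align}
M(\eta)&=-\Sigma_m-\langle R_1,R_2\rangle,\label{cons.M}\\
\int\cH&=-\Sigma_s+\tfrac12(K_1+K_2)+\tfrac12\bar\mu\langle R_1,R_2\rangle+\langle I,\eta\rangle.\label{cons.S}
\end{align}
Let $h$ be smooth. Since $\mu_j=\frac12(\bar\mu+\sigma_j\mu)$ and $h(\nu)+h(-\nu)$ is even,
\[
\Sigma_h=\big(h'(0)+O(|\bar\mu|+\mu_0^2)\big)\bar\mu+\big(h''(0)+O(\mu_0^2)\big)\big(\tfrac14\mu^2-\mu_0^2\big).
\]
By \eqref{Z.1}, $\frac14\mu^2-\mu_0^2=-G(Z)/a+O(\mu_0|U|)$, and $G(Z)\lesssim\eps$. With $h=m$, identity \eqref{cons.M} gives $|\bar\mu|\lesssim D+\eps$, and $D\lesssim\mu_0^2$ by \eqref{boot}.

Next take $h=s$, for which $s'(0)=0$ and $s''(0)=-a$. We get $\Sigma_s=G(Z)+O(\mu_0|U|+AD+A\eps)$. Then \eqref{cons.S}, \eqref{coer}, \eqref{sym.2} and \eqref{est:GZ} give
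\[
N^2\lesssim|G(|\bz|)-G(Z)|+\mu_0|U|+AD+A\eps+\eps N\lesssim\mu_0|U|+\rho W+AN^2+\rho AN .
\]
We absorb the last two terms, using Young's inequality and $A^2\le W$.
\end{proof}

\subsection{Newton's law in integrated form}
Define
\[
p=m(\mu_1)-m(\mu_2)+\frac12\int\phi\eta^2,\qquad q=s(\mu_1)-s(\mu_2)+\int\phi\cH,\qquad\cN=\int\phi'\big(|\nabla\eta|^2+\eta^2\big).
\]

\begin{lemm}\label{lemm:flux}
We have
\begin{equation}\label{flux}
|\dot p-2F|\lesssim\cN+\rho(N^2+A^2),\qquad\dot q\le-\tfrac14\cN+C\rho(N^2+A^2).
\end{equation}
\end{lemm}

\begin{proof}
We write $\simeq$ for equality up to $O(\rho(N^2+A^2))$. Thus $\eps N$, $A\eps$ and $\rho N(N+\eps)$ are negligible. Let $f=f_1+f_2-\partial_xI$, so that $\partial_t\eta=\partial_xw+f$. Note that $|\partial_t\phi|\lesssim\mu_0\phi'$. H\"older's inequality and the embedding $H^1\subset L^3$, applied to $\eta$ and to $\sqrt{\phi'}\,g$, give
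\begin{equation}\label{Sob}
\int\phi'|\eta|\,g^2\lesssim N\int\phi'\big(|\nabla g|^2+g^2\big).
\end{equation}

\smallskip\noindent\emph{Contribution of the solitary waves.}
Since $|\bar\mu|\lesssim A$, Lemma \ref{lemm:sym} gives $F_1+F_2\simeq2F$ and $\mu_1F_1+\mu_2F_2=\bar\mu F_1-\mu_2(F_1-F_2)\simeq0$. By \eqref{param.2} and \eqref{ms},
\begin{equation}\label{waves}
\frac d{dt}\big(m(\mu_1)-m(\mu_2)\big)\simeq2F+\sum_j\sigma_jb_j,\qquad\frac d{dt}\big(s(\mu_1)-s(\mu_2)\big)\simeq-\sum_j\sigma_j\mu_jb_j .
\end{equation}
The terms containing $b_j$ will be cancelled by the integrals in $p$ and $q$.

\smallskip\noindent\emph{Estimate for $\dot p$.}
Integration by parts gives
\begin{align*}
\frac d{dt}\frac12\int\phi\eta^2={}&-\frac12\int\phi'\big(2\eta_x^2+|\nabla\eta|^2+\eta^2\big)+\frac12\int(\phi'''+\partial_t\phi)\eta^2+\int\phi'\Big(R\eta^2+\frac23\eta^3\Big)\\
&-\int\phi\,\partial_xR\,\eta^2+\langle\phi\eta,f\rangle .
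\end{align*}
The first line is $O(\cN)$ by \eqref{Sob}. In the second line, $\partial_xI$ is negligible by \eqref{est:prod}, and \eqref{est:phi} allows us to replace $\phi$ by $\sigma_j$ in front of $\partial_xR_j$ and $f_j$. So this line is $\simeq-\sum_j\sigma_jb_j$. With \eqref{waves}, this proves the first estimate.

\smallskip\noindent\emph{Estimate for $\dot q$.}
We have $\frac d{dt}\int\phi\cH=q_1+q_2$, where
\[
q_1=\langle\phi w-\phi'\eta_x,f\rangle-\int\phi\,\partial_tR\,\eta^2,\qquad q_2=\langle\phi w-\phi'\eta_x,\partial_xw\rangle+\int\partial_t\phi\,\cH .
\]
We localize $q_1$ in the same way, using $\|w\|_{H^{-1}}\lesssim N$ and \eqref{eq:eta}:
\[
q_1\simeq\sum_j\sigma_j\big(\langle w,f_j\rangle+\langle\eta^2,\mu_j\partial_xR_j+f_j\rangle\big)=\sum_j\sigma_j\big(\langle\eta,Lf_j\rangle+\mu_j\langle\eta^2,\partial_xR_j\rangle\big).
\]
By \eqref{eq:L}, $Lf_j=\dot\mu_jR_j-(\mu_j+2R_k)f_j$. Hence $q_1\simeq\sum_j\sigma_j\mu_jb_j$ by \eqref{ortho}, and \eqref{waves} shows that $\dot q\simeq q_2$.

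In $q_2$, the terms containing $\phi'R$ or $\phi'\partial_xR$ are negligible by \eqref{est:phi}. Integrating by parts,
\[
-q_2\simeq\frac12\int\phi'w^2+\int\phi'\big(|\nabla\eta_x|^2+\eta_x^2\big)-\frac12\int\phi'''\eta_x^2-2\int\phi'\eta\,\eta_x^2-\int\partial_t\phi\,\cH .
\]
The sum of the three middle terms is nonnegative, by $|\phi'''|\le\frac14\phi'$ and \eqref{Sob} with $g=\eta_x$. The last term is $O(\mu_0\cN)$. For the first one, we use $\frac12w^2\ge w\eta-\frac12\eta^2$:
\[
\frac12\int\phi'w^2\ge\int\phi'\Big(|\nabla\eta|^2+\frac12\eta^2\Big)-\frac12\int\phi'''\eta^2-\int\phi'\big(2R\eta^2+\eta^3\big)\ge\Big(\frac38-CN\Big)\cN-C\rho N^2 .
\]
This proves the second estimate.
\end{proof}

We now integrate in time. Set
\[
J(t)=\mu_0\int_{-\infty}^t\rho\,(W+D)\,dt',\qquad\theta(t)=\min\big(1,e^{\mu_0t/4}\big).
\]
The integral converges by \eqref{-infty} and Proposition \ref{propo:zeta}. We have $\rho\le\theta\sim\mu_0\int_{-\infty}^t\rho$, and therefore $A^2\theta\lesssim J$.

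\begin{propo}\label{propo:Newton}
We have $D\lesssim J+\rho W$.
\end{propo}

\begin{proof}
Recall that $a\ddot Z=-2G'(Z)$. Eliminating $\cN$ from \eqref{flux} and using \eqref{est:GZ}, we find
\[
|\dot p-a\ddot Z|\le-C\dot q+C'\rho\,(W+N^2).
\]
We integrate from $-\infty$:
\begin{equation}\label{Newton}
\big|p(t)-p(-\infty)-a(\dot Z+2\mu_0)\big|\lesssim|q(t)-q(-\infty)|+\mu_0^{-1}J .
\end{equation}
For a smooth $h$, the function $h(\nu)-h(-\nu)$ is odd, so
\[
h(\mu_1)-h(\mu_2)-\big(h(-\mu_0)-h(\mu_0)\big)=\big(h'(0)+O(\mu_0^2)\big)(\mu+2\mu_0)+O(\mu_0|\bar\mu|).
\]
Here $|\mu+2\mu_0|\lesssim|U|+\mu_0\theta$ by \eqref{Z.2}. Since $m'(0)=a$ and $s'(0)=0$, it follows that
\[
\big|p(t)-p(-\infty)-a(\mu+2\mu_0)\big|+|q(t)-q(-\infty)|\lesssim N^2+\mu_0|\bar\mu|+\mu_0^2|U|+\mu_0^3\theta .
\]
We insert this in \eqref{Newton}, multiply by $\mu_0$ and use $|\bar\mu|\lesssim D+A\theta$. This gives
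\[
\mu_0|U|\lesssim\mu_0D+A^2\theta+J\lesssim\mu_0D+J .
\]
By Proposition \ref{propo:cons}, $D\lesssim\mu_0|U|+\rho W\lesssim\mu_0D+J+\rho W$, and the term $\mu_0D$ is absorbed.
\end{proof}

\section{Proof of Theorem \ref{maintheo}}\label{sec:proof}

\subsection{Closing the bootstrap}
The function $W$ is locally Lipschitz. Note that $\mu_0\lambda\lesssim W^{\frac12}$ and $\eps\le\rho W^{\frac12}$. By Proposition \ref{propo:zeta} and \eqref{param.1}, almost everywhere,
\[
|\dot W|\lesssim\mu_0^2\big(|U|+\lambda(N+\eps)\big)\lesssim\mu_0\big(D+(DW)^{\frac12}+\rho W\big).
\]
With Proposition \ref{propo:Newton}, we obtain the closed system
\[
\dot J\lesssim\mu_0\rho\,(J+W),\qquad|\dot W|\lesssim\mu_0\big(J+(JW)^{\frac12}+\rho^{\frac12}W\big).
\]
Let $Y=\theta^{-\frac12}(J+\rho^{\frac12}W)$. Both weights $\theta^{-\frac12}$ and $\theta^{-\frac12}\rho^{\frac12}$ are nonincreasing, so
\[
\dot Y\le\theta^{-\frac12}\big(\dot J+\rho^{\frac12}|\dot W|\big)\lesssim\mu_0\rho^{\frac14}Y .
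\]
As $t\to-\infty$, \eqref{-infty} gives $\zeta-Z\to0$ and $\theta^{-\frac12}J\to0$. Hence $Y\to A^2+\frac12\mu_0^2|\bomega_0|^2\le2A^2$. Since $\int_\R\mu_0\rho^{\frac14}\,dt=32$, Gronwall's lemma yields $Y\lesssim A^2$. By Proposition \ref{propo:Newton} again,
\[
N^2+\mu_0|U|\lesssim A^2\theta^{\frac12}\qquad\text{on }(-\infty,T^\star).
\]

Combining this with Proposition \ref{propo:cons} and \eqref{param.1}, we get
\begin{equation}\label{final}
N+\sum_{j=1}^2\Big(|\dot\bz_j-\mu_j\be|+|\dot\mu_j|+\big|\mu_j-\tfrac12\sigma_j\dot Z\big|\Big)\lesssim A\theta^{\frac14}.
\end{equation}
In particular $|\mu_j|\le\mu_0+CA$ and $|\dot z-\dot Z|\lesssim A\theta^{\frac14}$. Integrating from $-\infty$ gives $|z-Z|\lesssim A\mu_0^{-1}(1+\mu_0|t|)$. As $A\mu_0^{-1}$ is small, all the bounds in \eqref{boot} are strictly improved.

If $T^\star$ were finite, $\Gamma$ would have a limit at $T^\star$ by \eqref{final}. Lemma \ref{lemm:mod} would then extend it beyond $T^\star$ with \eqref{ortho} and \eqref{boot}, a contradiction. So $T^\star=+\infty$. Estimate \eqref{main.1} follows from \eqref{final}, and \eqref{main.2} from \eqref{est:z}.

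\subsection{Behaviour as \texorpdfstring{$t\to+\infty$}{t tends to infinity}}

\noindent\emph{Existence of the limits and proof of \eqref{main.3}.}
Fix $T$ so large that $\mu_0\le\mu(T)\le3\mu_0$ and $z(T)>\mu_0^{-1}$. Theorem \ref{theo:AS} applies with $c_j=1+\mu_j(T)$, $\alpha=CA$ and $r=\mu_0^{-1}$. It provides parameters $\tilde\Gamma$, and it suffices to show that $\Gamma-\tilde\Gamma\to0$.

For $t\ge T$, the functions $R(\Gamma)$ and $R(\tilde\Gamma)$ are $O(\mu_0)$-close in $H^1$. Each is a sum of two distant waves with $|\mu_j|+|\tilde\mu_j|\lesssim\mu_0$. The function $\bx\mapsto\langle Q,Q(\cdot-\bx)\rangle$ vanishes at infinity and reaches its maximum only at $0$. Taking scalar products with $R_j$, we see that each $\bz_j$ is close to one of $\tilde\bz_1,\tilde\bz_2$, and the ordering in $x$ matches the labels. Thus $|\Gamma-\tilde\Gamma|\le\delta$ for small $\mu_0$. Lemma \ref{lemm:mod} with $\Gamma^0=\tilde\Gamma$ now gives
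\[
|\Gamma-\tilde\Gamma|\lesssim|\Phi(v,\tilde\Gamma)| .
\]
Since $|\dot z_j|\lesssim\mu_0$, the distance from $\tilde\bz_j$ to the half-space $\{x\le-\frac{99}{100}t\}$ tends to infinity. Outside this half-space, $\tilde\eta\to0$. Hence $\Phi(v,\tilde\Gamma)\to0$, as required.

\smallskip\noindent\emph{Proof of \eqref{main.4}.}
As in \cite{MM,PV}, we pass to the limit in the conservation laws. By \eqref{cons.M}, \eqref{cons.S} and \eqref{est:prod}, the quantities $M(\eta)$ and $\int\cH$ have limits $M^+$ and $S^+$. By \eqref{coer} and \eqref{final}, $0\le M^+\lesssim S^+\lesssim A^2$. Set
\[
\Delta_1=m(\mu_1^+)-m(\mu_0),\qquad\Delta_2=m(-\mu_0)-m(\mu_2^+).
\]
We have $\mu_j^+=\sigma_j\mu_0+O(A)$. By \eqref{ms} and the mean value theorem, there are $\xi_j=\mu_0+O(A)$ such that
\[
s(\mu_1^+)-s(\mu_0)=-\xi_1\Delta_1,\qquad s(\mu_2^+)-s(-\mu_0)=-\xi_2\Delta_2 .
\]
The limits of \eqref{cons.M} and \eqref{cons.S} read $\Delta_2-\Delta_1=M^+$ and $\xi_1\Delta_1+\xi_2\Delta_2=S^+$. Therefore
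\[
\Delta_1=\frac{S^+-\xi_2M^+}{\xi_1+\xi_2},\qquad\Delta_2=\frac{S^++\xi_1M^+}{\xi_1+\xi_2}.
\]
Both numbers lie in $[0,CA^2\mu_0^{-1}]$. Since $m'\sim1$ near $0$, this is \eqref{main.4}, and Theorem \ref{maintheo} is proved. \qed

\appendix

\section{The function \texorpdfstring{$Z$}{Z}}\label{app:Z}

\begin{proof}[Proof of Lemma \ref{lemm:Z}]
We have $G^{(n)}(r)=\int Q(\bx+r\be)(-\partial_x)^n(Q^2)\,d\bx$. By Proposition \ref{propo:Q}, the quotient $Q(\bx+r\be)/Q(r\be)$ tends to $e^{-x}$ as $r\to+\infty$ and is bounded by $C(1+|\bx|)e^{|\bx|}$. Dominated convergence gives
\[
\frac{G^{(n)}(r)}{Q(r\be)}\longrightarrow\int e^{-x}(-\partial_x)^n(Q^2)=(-1)^n\int e^{-x}Q^2,
\]
which proves \eqref{est:G}.

Since $G$ is positive and continuous, for small $\mu_0$ the equation $G(r)=a\mu_0^2$ has a unique positive root $Z_0$. It is large and satisfies the second relation in \eqref{Z.1}. The quantity $\frac a4\dot Z^2+G(Z)$ is conserved, and it equals $a\mu_0^2$ for a solution of \eqref{eq:Z}. An even solution must therefore have data $(Z_0,0)$ at $t=0$.

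Conversely, the solution with these data is even and strictly convex, so it tends to infinity. It satisfies $|\dot Z|=2\mu_0(1-G(Z)/G(Z_0))^{1/2}$, hence it solves \eqref{eq:Z}, and
\[
2\mu_0|t|-(Z-Z_0)=\int_{Z_0}^Z\bigg(\Big(1-\frac{G(r)}{G(Z_0)}\Big)^{-\frac12}-1\bigg)dr .
\]
By \eqref{est:G}, $G(r)\le G(Z_0)e^{-(r-Z_0)/2}$ for $r\ge Z_0$. So the integral converges as $Z\to+\infty$ and is bounded uniformly in $\mu_0$. This gives the existence of $l$ and the first part of \eqref{Z.2}. The second part follows from $2\mu_0-|\dot Z|\le2\mu_0G(Z)/G(Z_0)$.
\end{proof}

\section{Standard estimates for two distant solitary waves}\label{app:standard}

\begin{proof}[Proof of Lemma \ref{lemm:mod}]
Consider the derivative of $(\langle g-R,R_j\rangle,\langle g-R,\nabla R_j\rangle)_{j=1,2}$ with respect to $(\mu_j,\bz_j)_{j=1,2}$ on the ball $|\Gamma-\Gamma^0|\le\delta$. By parity and the decay of $Q$, it is uniformly close, as $\delta\to0$, to the invertible diagonal matrix with entries $-a$ and $\|\partial_xQ\|_{L^2}^2$. Since $|\Phi(g,\Gamma^0)|\lesssim\delta^2$, the contraction principle and the implicit function theorem give the result.
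\end{proof}

\begin{proof}[Proof of Lemma \ref{lemm:basic}]
Let $r_j=|\bx-\bz_j|$. By Proposition \ref{propo:Q}, $|g_j|\lesssim(1+r_j)^2e^{-(1-2\mu_0)r_j}$. We have $r_1+r_2\ge z$, and the set $\{r_1+r_2\le r\}$ has measure $O(r^d)$. Summing over the shells $z+n\le r_1+r_2<z+n+1$, we get
\[
\|g_1g_2\|_{L^1\cap L^\infty}\lesssim z^7e^{-(1-2\mu_0)z}\lesssim Z_0^7e^{-Z_0}\rho\lesssim\eps .
\]
Here we used \eqref{est:z}, $\mu_0Z_0\lesssim1$ and \eqref{Z.1}. This proves \eqref{est:prod}.

Next, $\phi'+|\phi-\sigma_j|\lesssim e^{-\sigma_j(x-\bar x)/2}\le e^{-z/4}e^{r_j/2}$, and $e^{-z/4}\lesssim\rho$ by \eqref{est:z}. This proves \eqref{est:phi}.

For \eqref{coer}, choose smooth functions $\chi_1,\chi_2$ of $x$ such that $\chi_1^2+\chi_2^2=1$, $|\chi_j'|\lesssim z^{-1}$, and $\chi_j=1$ where $\sigma_j(x-\bar x)\ge z/4$. Let $\eta_j=\chi_j\eta$, and let $o(1)$ refer to $\mu_0\to0$. Then $\sum_j\|\eta_j\|_{H^1}^2=(1+o(1))N^2$ and
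\[
2\int\cH=\sum_{j=1}^2\big\langle(-\Delta+1-2Q(\cdot-\bz_j))\eta_j,\eta_j\big\rangle+o(1)N^2 .
\]
By \eqref{ortho}, the scalar products of $\eta_j$ with $Q(\cdot-\bz_j)$ and $\nabla Q(\cdot-\bz_j)$ are $o(1)N$. Proposition \ref{propo:Q} thus gives the lower bound in \eqref{coer}. The upper bound is immediate.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BSS} J. L. Bona, P. E. Souganidis and W. A. Strauss, \emph{Stability and instability of solitary waves of Korteweg-de Vries type}, Proc. Roy. Soc. London Ser. A 411 (1987).

\bibitem{CMPS} R. C\^ote, C. Mu\~noz, D. Pilod and G. Simpson, \emph{Asymptotic stability of high-dimensional Zakharov-Kuznetsov solitons}, Arch. Ration. Mech. Anal. 220 (2016).

\bibitem{Fam} A. V. Faminskii, \emph{The Cauchy problem for the Zakharov-Kuznetsov equation}, Differential Equations 31 (1995).

\bibitem{FHRY} L. G. Farah, J. Holmer, S. Roudenko and K. Yang, \emph{Asymptotic stability of solitary waves of the 3D quadratic Zakharov-Kuznetsov equation}, Amer. J. Math. 145 (2023).

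\bibitem{GNN} B. Gidas, W.-M. Ni and L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, Adv. in Math. Suppl. Stud. 7A (1981).

\bibitem{HK} S. Herr and S. Kinoshita, \emph{Subcritical well-posedness results for the Zakharov-Kuznetsov equation in dimension three and higher}, Ann. Inst. Fourier 73 (2023).

\bibitem{Jen} J. Jendrej, \emph{Dynamics of strongly interacting unstable two-solitons for generalized Korteweg-de Vries equations}, Ann. Inst. Fourier 75 (2025).

\bibitem{Kwong} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Ration. Mech. Anal. 105 (1989).

\bibitem{LeV} R. J. LeVeque, \emph{On the interaction of nearly equal solitons in the KdV equation}, SIAM J. Appl. Math. 47 (1987).

\bibitem{Mar} Y. Martel, \emph{Asymptotic $N$-soliton-like solutions of the subcritical and critical generalized Korteweg-de Vries equations}, Amer. J. Math. 127 (2005).

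\bibitem{MM} Y. Martel and F. Merle, \emph{Inelastic interaction of nearly equal solitons for the quartic gKdV equation}, Invent. Math. 183 (2011).

\bibitem{MMT} Y. Martel, F. Merle and T.-P. Tsai, \emph{Stability and asymptotic stability in the energy space of the sum of $N$ solitons for subcritical gKdV equations}, Comm. Math. Phys. 231 (2002).

\bibitem{Miz} T. Mizumachi, \emph{Weak interaction between solitary waves of the generalized KdV equations}, SIAM J. Math. Anal. 35 (2003).

\bibitem{MP} L. Molinet and D. Pilod, \emph{Bilinear Strichartz estimates for the Zakharov-Kuznetsov equation and applications}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 32 (2015).

\bibitem{PVstab} D. Pilod and F. Valet, \emph{Asymptotic stability of a finite sum of solitary waves for the Zakharov-Kuznetsov equation}, Nonlinearity 37 (2024); arXiv:2312.17721.

\bibitem{PV} D. Pilod and F. Valet, \emph{Dynamics of the collision of two nearly equal solitary waves for the Zakharov-Kuznetsov equation}, arXiv:2403.02262.

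\bibitem{Val} F. Valet, \emph{Asymptotic $K$-soliton-like solutions of the Zakharov-Kuznetsov type equations}, Trans. Amer. Math. Soc. 374 (2021); arXiv:2005.08518.

\bibitem{Wei} M. I. Weinstein, \emph{Modulational stability of ground states of nonlinear Schr\"odinger equations}, SIAM J. Math. Anal. 16 (1985).

\bibitem{ZK} V. E. Zakharov and E. A. Kuznetsov, \emph{On three-dimensional solitons}, Sov. Phys. JETP 39 (1974).

\end{thebibliography}

\end{document}
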